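\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\La}{\Lambda}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathsf X}
\newcommand{\Ev}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\rt}{\mathsf r}
\newcommand{\lb}{\mathsf b}
\newcommand{\lee}{\mathsf e}
\newcommand{\ins}[1]{\textsf{#1}}
\newcommand{\val}[1]{[\![#1]\!]}

\newlist{Cases}{enumerate}{1}
\setlist[Cases]{label={\sc Case \arabic*},wide,labelwidth=!,labelindent=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

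\begin{document}

\title{Hardy functions and the complexity of dynamic topological logic
with finite iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic topological logic combines a modality for topological closure with
temporal modalities for the action of a continuous map. Gabelaia, Kurucz,
Wolter and Zakharyaschev showed in 2006 that it becomes decidable when the map
is iterated only finitely often. Their algorithm terminates by Kruskal's tree
theorem and their lower bound comes from lossy channel systems, which leaves a
wide gap between the two.

We close this gap by showing that the logic is complete for the fast-growing
complexity class indexed by $\vt(\Om\om)=\varphi_\om(0)$. Both bounds pass
through descending sequences of notations for the $\vt$ function, whose lengths
are measured by the associated Hardy hierarchy. It follows that Peano
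arithmetic cannot prove the termination of any decision procedure for this
logic.
\end{abstract}

\section{Introduction}

Many decidability proofs end with an appeal to a well-quasi-order. A search is
shown to produce a bad sequence, and therefore to stop, but no bound on its
duration is given. Experience shows that the missing bound is governed by an
ordinal, and that it often reflects the true difficulty of the problem. This
has led to a scale of complexity classes $\mathbf F_\al$ far beyond the
elementary ones~\cite{Schmitz}. For instance, reachability is
$\mathbf F_{\om^\om}$-complete for lossy channel systems~\cite{CS} and
$\mathbf F_{\varepsilon_0}$-complete for priority channel systems~\cite{HSS}.

Dynamic topological logic~\cite{ADN,KM} is a propositional language for a
topological space equipped with a continuous self-map. Over infinite time it is
undecidable~\cite{KKWZ}. Gabelaia, Kurucz, Wolter and
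Zakharyaschev~\cite{GKWZ} proved that it is decidable if the number of
iterations of the map is finite but unbounded. They also showed that it is not
primitive recursive, by a reduction from lossy channel systems; in view
of~\cite{CS}, this gives hardness for $\mathbf F_{\om^\om}$. Their upper bound
rests on Kruskal's theorem. To our knowledge, no better lower bound has been
found and the exact complexity has remained open.

In this paper we show that the logic is complete for $\mathbf F_\La$, where
\[\La=\vt(\Om\om)=\varphi_\om(0)=\sup\{\varphi_1(0),\varphi_2(0),\ldots\}\]
and $\varphi_1(0)=\varepsilon_0$. We know of no other previously studied logic
that has been shown complete for a class above $\mathbf F_{\varepsilon_0}$.

Our starting point is the work of Fern\'andez-Duque and Weiermann~\cite{FW}.
They prove that Buchholz's fundamental sequences for $\vt$ form a regular
Bachmann system. As a result, once the {\em norms} of the notations are under
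control, a descending sequence of ordinals can be compared with a Hardy
function, regardless of how it was produced. We use this idea in both
directions. A shortest model of a formula yields a descending sequence with
small norms, which gives the upper bound. Conversely, a formula can force its
models to keep track of all descending sequences with small norms at once,
which gives the lower bound.

Several other ingredients are borrowed. The shortening of models follows
\cite{GKWZ}. The passage from bad sequences to ordinals follows the method of
Weiermann~\cite{W94} and of Schmitz and Schnoebelen~\cite{SS}. The relevant
order on trees is given by homomorphisms, and its maximal order type, in several
variants, has been expressed by Veblen functions in \cite{MM,FrW,CP,Smirnov}.
Sections~\ref{secBad} and~\ref{secCode} are effective counterparts of such
computations. Running a faulty counter machine on a budget is a device of
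Mayr~\cite{Mayr} and Schnoebelen~\cite{Sch}.

The main new ingredient is the simulation in Sections~\ref{secMach}
and~\ref{secLow}. Hardness proofs such as those of~\cite{CS,HSS} implement
fundamental sequences, and their inverses, directly on unreliable data. This is
awkward for trees whose branches may be merged at any moment. We instead leave
all ordinal arithmetic to a counter program, which is made to run without error
at least once in each phase. The trees serve only as memory between phases, and
all we ask of their coding is that it reflect the order.

We proceed as follows. Section~\ref{secOrd} recalls what we need about $\vt$ and
its Hardy functions. Section~\ref{secBad} turns bad sequences of forests into
descending sequences of ordinals, and Section~\ref{secCode} codes ordinals by
forests. Section~\ref{secDTL} defines the logic and proves the upper bound.
Section~\ref{secMach} introduces machines that the logic can describe, and
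Section~\ref{secLow} uses them to prove the lower bound.
Section~\ref{secMain} states the main result and its consequence for Peano
arithmetic. The reader is assumed to know the Veblen functions and the
simulation of Turing machines by counter machines.

\section{Ordinals below $\vt(\Om\om)$}\label{secOrd}

Let $\Om$ be the first uncountable ordinal. For $\xi<\varepsilon_{\Om+1}$, let
$\xi^*$ be the largest coefficient in the hereditary base $\Om$ normal form of
$\xi$. Then $\vt(\xi)$ is the least additively indecomposable $\theta>\xi^*$
such that $\vt(\zeta)<\theta$ whenever $\zeta<\xi$ and $\zeta^*<\theta$.

We put $\La=\vt(\Om\om)$ and, for $j<\om$ and $\be<\La$, we put
$\vt_j(\be)=\vt(\Om j+\be)$. These are the Veblen functions with their fixed
points skipped, and the following facts are standard (see~\cite{Buch,FW}).
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} $\vt_j$ is strictly increasing and $\be<\vt_j(\be)$. If $i<j$
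and $\ga<\vt_j(\be)$, then $\vt_i(\ga)<\vt_j(\be)$.
\item Every additively indecomposable ordinal below $\La$ equals $\vt_j(\be)$
for exactly one pair $(j,\be)$.
\item\label{V3} $\vt_j(\be)=\varphi_j(\be+1)$ if $\be$ is a fixed point of
$\varphi_j$ plus a natural number, and $\vt_j(\be)=\varphi_j(\be)$ otherwise.
Moreover, $\La=\varphi_\om(0)$.
\end{enumerate}
Thus each $\al<\La$ has a unique term, built from $0$ by non-increasing sums and
the functions $\vt_j$. We let $|\al|$ be the number of occurrences of symbols
$\vt_j$ in this term, and call the largest such $j$ the {\em index} of $\al$.
The natural sum is denoted $\oplus$.

On these terms, the fundamental sequences of \cite[Section 6]{FW} read as
follows. We have $\La\{n\}=\vt_n(0)$ and $1\{n\}=0$, and a sum is approximated
in its last summand. Now let $\al=\vt_j(\be)>1$.
\begin{enumerate}
\item If $\be$ is a limit that is not a value of $\vt_i$ for any $i>j$, then
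$\al\{n\}=\vt_j(\be\{n\})$.
\item Otherwise, let $\ga=\vt_j(\be-1)$ if $\be$ is a successor and $\ga=\be$ if
not. Then $\al\{n\}=\ga\cdot n$ for $j=0$, while for $j>0$ the ordinal
$\al\{n\}$ is obtained by applying $\vt_{j-1}$ to $\ga$ a total of $n$ times.
\end{enumerate}
The {\em Hardy functions} are given by $H_0(n)=n$, $H_{\al+1}(n)=H_\al(n+1)$,
and $H_\al(n)=H_{\al\{n\}}(n)$ for limit $\al$. An induction shows that
$H_{\al+\be}=H_\al\circ H_\be$ when $\al+\be=\al\oplus\be$, and hence that
$H_{\om^2}(n)=2^nn$.

The norm $\|\al\|$ of~\cite{FW} is the least number of symbols in a term for
$\al$ built from $0$, $+$, $\vt$ and $\Om^xy+z$. If $\al<\La$ has index at most
$k$, then $\|\al\|=O((k+1)(|\al|+1))$. The regularity and the Bachmann property
established in~\cite{FW} give, by way of~\cite{BCW}, the next result.

\begin{theorem}[{\cite[Sections 9 and 10]{FW}}]\label{theoFW}
Each $H_\al$ is strictly increasing. If $\al<\be\leq\La$ and $n\geq\|\al\|$,
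then $H_\al(n)\leq H_\be(n)$.
\end{theorem}

We write $\exp_c$ for the $c$-fold iterate of $x\mapsto 2^x$. Every elementary
function is bounded by some $\exp_c$, and
\begin{equation}\label{eqExp}
\exp_c(x+1)\leq 2^{\exp_c(x)}.
\end{equation}
The next two lemmas say that $H_\La$ measures the length of descending sequences
whose terms grow at an elementary rate.

\begin{lemma}\label{lemUp}
For every elementary function $E$ there is an elementary function $p$ with the
following property. If $\La>\al_0>\dots>\al_m$ and $\|\al_i\|\leq E(n+i)$ for
all $i\leq m$, then $E(n+m)\leq H_\La(p(n))$.
\end{lemma}

\begin{proof}
Let $\be_i=\vt_1(\al_i)$. These are decreasing $\varepsilon$-numbers below
$\La$, so $\be_{i+1}+\om^2<\be_i$. Choose $c$, depending only on $E$, such that
$E(n+i)$, $\|\be_i\|$ and $\|\be_i+\om^2\|$ are at most $\exp_c(n+i)$. Put
$x_i=\exp_c(n+i+1)$. By \eqref{eqExp} we have $x_{i+1}\leq H_{\om^2}(x_i)$, so
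Theorem~\ref{theoFW} yields
\[H_{\be_i}(x_i)\geq H_{\be_{i+1}+\om^2}(x_i)
=H_{\be_{i+1}}(H_{\om^2}(x_i))\geq H_{\be_{i+1}}(x_{i+1}).\]
Therefore
$H_\La(x_0)\geq H_{\be_0}(x_0)\geq H_{\be_m}(x_m)\geq x_m\geq E(n+m)$, and we
may take $p(n)=\exp_c(n+1)$.
\end{proof}

\begin{lemma}\label{lemDown}
For every $n\geq 1$ there is a sequence $\vt_n(0)=\al_0>\dots>\al_m=0$ such that
$H_\La(n)\leq n+m$ and $|\al_i|\leq (n+i)^i$ for all $i\leq m$.
\end{lemma}

\begin{proof}
Unfold the definition of $H_\La(n)=H_{\al_0}(n)$. This gives pairs
$(\al_i,x_i)$ with $x_0=n$, $\al_{i+1}=\al_i\{x_i\}$ and $x_{i+1}\leq x_i+1$,
ending with $\al_m=0$ and $x_m=H_\La(n)$. The clauses above show by induction
that $|\al\{x\}|\leq(x+1)|\al|$ for $0<\al<\La$, and the bound on $|\al_i|$
follows.
\end{proof}

\section{Forests and bad sequences}\label{secBad}

A {\em forest} is a finite partial order in which the predecessors of each node
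form a chain, so that roots are at the bottom. A {\em tree} is a forest with one
root. Given a finite alphabet $\Gamma$ and a quasi-order $A$, a {\em forest over
$\Gamma$ with atoms in $A$} has each node labelled by a letter of $\Gamma$,
except that a leaf may instead be labelled by an element of $A$, called an
{\em atom}. We write $a(t_1,\dots,t_r)$ for the tree with root letter $a$ and
immediate subtrees $t_1,\dots,t_r$.

\begin{definition}
We write $F\emb F'$ if there is a map $h$ from the nodes of $F$ to those of $F'$
such that $x<y$ implies $h(x)<h(y)$, letters are preserved, and each atom is
sent to a greater or equal atom. We call $h$ an {\em embedding}. If
$F\not\emb F'$, we say that $F'$ {\em avoids} $F$.
\end{definition}

Embeddings need not be injective or preserve infima. In particular, $F\emb F'$
holds as soon as each tree of $F$ embeds in $F'$. A sequence is {\em bad} if each
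entry avoids all earlier ones. A map $g$ between quasi-orders is
{\em reflecting} if $g(x)\leq g(y)$ implies $x\leq y$.

Since terms are unique, we can read each of them as the name of a quasi-order.
Let $\Q(0)$ be empty, and let $\Q(\vt_j(\be))$ consist of the forests over a
$j$-letter alphabet with atoms in $\Q(\be)$. A sum names the disjoint union of
the orders named by its summands, with different summands incomparable. Hence
$\Q(\al\oplus\be)$ is the disjoint union of $\Q(\al)$ and $\Q(\be)$. The
{\em size} $\#q$ of $q\in\Q(\al)$ is its number of nodes plus the sizes of its
atoms.

\begin{lemma}\label{lemRes}
For each $\al<\La$ and $q\in\Q(\al)$ there are an ordinal $\al/q<\al$ and a
size-preserving reflecting map from the set of elements of $\Q(\al)$ that are
not above $q$ to $\Q(\al/q)$. Moreover, $|\al/q|\leq(\#q+1)|\al|$, and the index
of $\al/q$ is at most that of $\al$.
\end{lemma}

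\begin{proof}
We use induction on $|\al|$. Let $q$ belong to the summand $\pi=\vt_j(\be)$ of
$\al$. For each {\em tree} $t\in\Q(\pi)$, we first construct $\pi_t<\pi$ with
$|\pi_t|\leq\#t\cdot|\pi|$, together with a size-preserving reflecting map from
the forests avoiding $t$ to $\Q(\pi_t)$. This is done by a secondary induction
on $t$.
\begin{Cases}
\item ($t$ is an atom $x$). A forest avoiding $t$ has no atom above $x$. Apply
to each of its atoms the map given by the main induction hypothesis, and put
$\pi_t=\vt_j(\be/x)$. Then $\pi_t<\pi$ and
$|\pi_t|\leq 1+(\#x+1)|\be|\leq\#t\cdot|\pi|$.

\item ($t=a(t_1,\dots,t_r)$, where $r\geq0$). Put
\[\ga=\be\oplus\pi_{t_1}\oplus\dots\oplus\pi_{t_r},\qquad
\pi_t=\vt_{j-1}(\ga).\]
Since $\pi$ is additively indecomposable, $\ga<\pi$, and so $\pi_t<\pi$ by
\ref{V1}. Also, $|\pi_t|\leq|\pi|+\sum_l\#t_l\cdot|\pi|=\#t\cdot|\pi|$.

Let $F$ avoid $t$ and let $v$ be minimal among the nodes of $F$ with letter $a$.
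The forest $G$ strictly above $v$ avoids some $t_l$. Delete $G$ and turn $v$
into an atom, namely the image of $G$ in the summand $\Q(\pi_{t_l})$ of
$\Q(\ga)$. Doing so for every such $v$ removes the letter $a$ and yields an
element of $\Q(\pi_t)$ of the same size.

An embedding between two forests obtained in this way sends each new atom to a
new atom in the same summand. The corresponding deleted forests then embed in
one another in the same direction, so the embedding extends to the original
forests. Thus our map is reflecting.
\end{Cases}
Now write $\al=\al'\oplus\pi$ and let $t_1,\dots,t_r$ be the trees of $q$. An
element that is not above $q$ either lies in $\Q(\al')$ or is a forest of
$\Q(\pi)$ avoiding some $t_l$. Hence
$\al/q=\al'\oplus\pi_{t_1}\oplus\dots\oplus\pi_{t_r}$ is as required.
\end{proof}

\begin{corollary}\label{corBad}
If $F_0,\dots,F_{m-1}$ is a bad sequence of forests over $k$ letters without
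atoms, then there are $\vt_k(0)=\al_0>\dots>\al_m$ of index at most $k$ with
$|\al_i|\leq\prod_{l<i}(\#F_l+1)$.
\end{corollary}

\begin{proof}
Put $\al_1=\al_0/F_0$. The images of $F_1,\dots,F_{m-1}$ form a bad sequence in
$\Q(\al_1)$ with the same sizes, and we repeat the argument.
\end{proof}

\section{Coding ordinals by forests}\label{secCode}

We now go in the opposite direction. Syntax trees will not do as codes, because
embeddings can merge branches and move them between levels.

\begin{example}
Code $\om^{\be_1}+\dots+\om^{\be_r}$ by the forest whose $i$th tree has the code
of $\be_i$ above its root. Then the code of $1$ is a single node, and the code
of $\om+1$ embeds in that of $\om$.
\end{example}

The remedy is to pad the codes so that all relevant branches cross the same
number of separators. In this section it is convenient to write ordinals in
Veblen normal form, that is, with non-increasing sums and with $\varphi_i(\be)$
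used only if $\be<\varphi_i(\be)$. The word {\em subterm} refers to this form.
By \ref{V3}, the form of $\al$ has at most $2|\al|$ symbols $\varphi_i$, and the
translation is elementary.

\begin{lemma}\label{lemCode}
For $j<\om$ and $\al<\La$ there are an alphabet $\Gamma_j$ of $3j+1$ letters and
a forest $C_j(\al)$ over $\Gamma_j$ with ordinals as atoms, such that:
\begin{enumerate}
\item\label{itAtom} every atom $\be$ of $C_j(\al)$ is a subterm of $\al$ with
$\varphi_j(\be)\leq\al$;
\item\label{itRefl} if $C_j(\al)\emb C_j(\al')$, then $\al\leq\al'$;
\item\label{itSize} $C_j(\al)$ can be computed in time elementary in $j$ and the
length of the term for $\al$.
\end{enumerate}
For $j>0$, the forest $C_j(\al)$ is a tree.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $\al=\om^{\be_1}+\dots+\om^{\be_r}$ with
$\be_1\geq\dots\geq\be_r$. The $i$th tree of $C_0(\al)$ is a chain of $i$ nodes,
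all with the single letter of $\Gamma_0$, followed by the atom $\be_i$. An
embedding in $C_0(\al')$ gives, for each $i\leq r$, some $i'\geq i$ with
$\be_i\leq\be'_{i'}\leq\be'_i$. Thus $\al\leq\al'$.

\smallskip\noindent{\em Construction of $C_{j+1}$.}
Add three new letters $\lb,\lee,\mathsf z$ to $\Gamma_j$. We define
$C_{j+1}(\al)$ by recursion on $\al$. If $\al\geq\varphi_{j+1}(0)$, let
$\rho=\varphi_{j+1}(\eta)$ be the largest value of $\varphi_{j+1}$ that is at
most $\al$, put $\delta_0=\rho+1$, and let $Z$ be the atom $\eta$. An induction
on terms shows that $\rho$ and $\eta$ are subterms of $\al$. If
$\al<\varphi_{j+1}(0)$, put $\delta_0=0$ and let $Z$ be a leaf with letter
$\mathsf z$.

In both cases, set $\delta_{i+1}=\varphi_j(\delta_i)$. These ordinals increase to
the least value of $\varphi_{j+1}$ above $\al$. Let $n$ be least with
$\al<\delta_n$. Put $Z_0=Z$ and $Z_{i+1}=\lb(Z_i)$, and define trees $T_i(\xi)$
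for $\xi<\delta_i$ as follows.
\begin{itemize}
\item $T_0(\xi)=\lb(Z,C_{j+1}(\xi))$ for $\xi<\rho$, and
$T_0(\rho)=\lb(\lee(Z))$. This clause is vacuous when $\delta_0=0$.
\item To obtain $T_{i+1}(\xi)$, place a root with letter $\lb$ below $C_j(\xi)$.
Give this root, and each node of $C_j(\xi)$ that has a letter, an additional
subtree $Z_{i+1}$. Then replace each atom $\be$ of $C_j(\xi)$ by
$\lee(T_i(\be))$. Note that $\be<\delta_i$, because
$\varphi_j(\be)\leq\xi<\varphi_j(\delta_i)$.
\end{itemize}
Set $C_{j+1}(\al)=T_n(\al)$. Its atoms are copies of $\eta$ and atoms of trees
$C_{j+1}(\xi)$ for subterms $\xi<\rho$. The latter are smaller than $\eta$ by
induction. This proves item~\ref{itAtom}.

We call the copies of $Z$ {\em anchors}. They are exactly the atoms $\geq\eta$
in the first case, and exactly the leaves with letter $\mathsf z$ in the second.
A node is {\em anchored} if there is an anchor above it. Its {\em depth} is the
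number of nodes with letter $\lb$ below or equal to it. Every anchor has depth
$n+1$.

\smallskip\noindent{\em Proof of item~\ref{itRefl}.}
We use induction on $\al$. Suppose that $h$ embeds $C_{j+1}(\al)$ in
$C_{j+1}(\al')$ and that $\al'<\al$. If $\al\geq\varphi_{j+1}(0)$, then the atom
$\eta$ is sent to an atom $\geq\eta$, so $\rho\leq\al'$ by item~\ref{itAtom}.
Hence in both cases $\al$ and $\al'$ have the same $Z$ and the same $\delta_i$,
and $h$ sends anchors to anchors.

Let $n'$ be the number chosen for $\al'$. Comparing the depths of anchors gives
$n\leq n'$, while $\al'<\al$ gives $n'\leq n$. Thus $h$ maps the $n+1$ nodes with
letter $\lb$ below any anchor onto those below its image. It follows that $h$
preserves the depth of every anchored node. In particular, it preserves the
root.

It now suffices to prove the following claim, which for $i=n$ contradicts
$\al'<\al$: if $h$ sends the root of a subtree $T_i(\xi)$ to the root of a
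subtree $T_i(\xi')$, then $\xi\leq\xi'$.
\begin{Cases}
\item ($i=0$). We may assume that $\xi'<\rho$. Then $T_0(\xi')$ has no anchored
node with letter $\lee$, so $\xi<\rho$ as well. The root of $C_{j+1}(\xi)$ has
letter $\lb$, so it is sent into $C_{j+1}(\xi')$, along with everything above
it. The induction hypothesis on $\al$ gives $\xi\leq\xi'$.

\item ($i>0$). The nodes that come from $C_j(\xi)$, with atoms now carrying the
letter $\lee$, are anchored. They are exactly the nodes strictly above the root
of $T_i(\xi)$ that have the same depth as this root. So $h$ sends them to the
nodes that come from $C_j(\xi')$, preserving letters. Suppose that the node for
an atom $\be$ is sent to the node for $\be'$. By preservation of depth, the root
of $T_{i-1}(\be)$ is sent to that of $T_{i-1}(\be')$, and so $\be\leq\be'$ by
induction on $i$. Therefore $C_j(\xi)\emb C_j(\xi')$, and $\xi\leq\xi'$.
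\end{Cases}

\noindent{\em Proof of item~\ref{itSize}.}
Let $x\geq2$ exceed the number of symbols in the form of $\al$. Only subterms of
$\al$ are ever coded. An induction on terms shows that a subterm with at most
$l$ symbols is below $\delta_{l+1}$, so $n\leq x$. Recursive calls to $C_{j+1}$
are made on proper subterms. Hence the two clauses defining $T_i$ are nested at
most $x(x+1)$ times.

Let $s_j$ bound the number of nodes of $C_j(\xi)$ for subterms $\xi$. Each clause
adds $O((s_j+1)x)$ nodes and makes at most $s_j+1$ further calls. We may thus
take $s_0=x^2$ and $s_{j+1}=(s_j+x)^{O(x^2)}$, so that
$\log s_j\leq x^{O(j+1)}$. All the ordinal operations involved are elementary on
terms.
\end{proof}

The logic will only provide maps that are weakly monotone. A {\em homomorphism}
between trees without atoms is a letter-preserving map $h$ such that $x\leq y$
implies $h(x)\leq h(y)$.

\begin{corollary}\label{corCode}
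Let $k\geq1$. There are trees $u_\al$ without atoms, for $\al<\varphi_k(0)$,
over an alphabet of $3k+2$ letters, such that $\al\leq\be$ whenever there is a
homomorphism from $u_\al$ to $u_\be$. The tree $u_\al$ is computable in time
elementary in $k+|\al|$.
\end{corollary}

\begin{proof}
By item~\ref{itAtom} of Lemma~\ref{lemCode}, $C_k(\al)$ has no atoms. Obtain
$u_\al$ by subdividing each of its edges with a node carrying one new letter. A
homomorphism cannot identify nodes with different letters, so it restricts to an
embedding of $C_k(\al)$ in $C_k(\be)$.
\end{proof}

\section{Dynamic topological logic}\label{secDTL}

Formulas are built from propositional variables by Boolean connectives and the
operators $\Diamond$ (closure), $\X$ (next) and $\Ev$ (eventually). We put
$\Box=\neg\Diamond\neg$ and $\G=\neg\Ev\neg$. A formula without $\X$ or $\Ev$ is
{\em spatial}.

\begin{definition}
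A {\em model with finite iterations} consists of a topological space $S$, a
continuous $f\colon S\to S$, a number $N$, and a set $V(p)\subseteq S$ for each
variable $p$. For $i\leq N$, we define $\val\phi_i\subseteq S$ by
$\val p_i=V(p)$, the usual Boolean clauses, and
\[\val{\Diamond\phi}_i=\overline{\val\phi_i},\qquad
\val{\X\phi}_i=f^{-1}\val\phi_{i+1},\qquad
\val{\Ev\phi}_i=\bigcup_{l\leq N-i}f^{-l}\val\phi_{i+l},\]
where $\val\phi_{N+1}=\varnothing$. A formula $\phi$ is {\em satisfiable} if
$\val\phi_0\neq\varnothing$ in some such model.
\end{definition}

We use one fact about the logic $\mathsf{S4C}$: a formula built from $\Diamond$
and the ordinary next operator $f^{-1}$ that is true at a point of some space
with a continuous self-map is true at a point of a finite such
space~\cite{ADN,KM}. For fixed $N$, the set $\val\phi_0$ is defined by a formula
of this kind. So we may assume that $S$ is finite. Its topology then comes from
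a preorder, $f$ is monotone, and $\Diamond\phi$ holds at $x$ if $\phi$ holds at
some $y\geq x$.

Taking a copy of $S$ for each time, we may therefore regard a model as a
{\em chain}
\[W_0\to W_1\to\dots\to W_N\]
of finite preorders with valuations, linked by monotone maps. Conversely, every
chain gives a model: take the disjoint union of the $W_i$, with $f$ the identity
on $W_N$.

\begin{theorem}\label{theoUp}
There is an elementary function $p$ such that the satisfiability of $\phi$ can
be decided in time $H_\La(p(s))$, where $s$ is the length of $\phi$.
\end{theorem}

\begin{proof}
A {\em type} is a set of subformulas of $\phi$ that respects the Boolean
connectives. A type $\Psi$ {\em follows} $\Phi$ if, for all subformulas of the
indicated shapes,
\[\X\psi\in\Phi\iff\psi\in\Psi,\qquad
\Ev\psi\in\Phi\iff\psi\in\Phi\text{ or }\Ev\psi\in\Psi.\]
We call $\Phi$ {\em final} if these conditions hold with $\varnothing$ in place
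of $\Psi$.

A {\em moment} is a forest whose letters are non-empty sets of types, such that
a type at a node $x$ contains a subformula $\Diamond\psi$ if and only if $\psi$
belongs to a type at some $y\geq x$. A {\em quasimodel} is a sequence of moments
$M_0,\dots,M_N$ with monotone maps $g_i\colon M_i\to M_{i+1}$, such that $\phi$
belongs to a type in $M_0$, each type at $x\in M_i$ is followed by a type at
$g_i(x)$ for $i<N$, and all types in $M_N$ are final.

A quasimodel gives a chain satisfying $\phi$. Its points are the pairs
$(x,\Phi)$ with $\Phi$ a type at $x$, preordered by their first coordinate, and
$(x,\Phi)$ is sent to some $(g_i(x),\Psi)$ with $\Psi$ following $\Phi$. Let the
variables true at $(x,\Phi)$ be those in $\Phi$. By induction on subformulas,
the subformulas true there are exactly those in $\Phi$.

Conversely, suppose that a chain satisfies $\phi$. Let $M_i$ be the forest of
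non-empty strictly increasing sequences of clusters of $W_i$, each labelled by
the set of types realized in its last cluster. Let $g_i$ apply the given map to
each entry and delete repetitions. This is a quasimodel.

Now take a quasimodel with $N$ least, and put $c=(s+1)^s$. Every node $x$ of a
moment lies in a subset with at most $c$ nodes that is again a moment. To see
this, for each $\Diamond\psi$ in the types at $x$ choose a {\em maximal}
$y\geq x$ with $\psi$ in a type at $y$, and repeat the process at each chosen
$y>x$. By maximality, no $\psi$ is used twice along an increasing sequence of
choices, which gives the bound. Unions of such subsets are also moments. We can
therefore shrink $M_0$ around a node containing $\phi$, and then shrink each
$M_{i+1}$ around the image of $M_i$, so that $\#M_i\leq c^{i+1}$.

The resulting sequence is bad. Indeed, suppose that $h$ embeds $M_i$ in $M_j$
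with $i<j$. If $j<N$, we can pass from $M_i$ to $M_{j+1}$ by $g_j\circ h$, and
if $j=N$, we can stop at $M_i$. Either way we obtain a shorter quasimodel.

The algorithm searches through all bad sequences of moments with
$\#M_i\leq c^{i+1}$, and checks whether one of them carries a quasimodel. There
are at most $2^{2^s}$ letters. By Corollary~\ref{corBad}, such a sequence of
length $m$ yields $\La>\al_0>\dots>\al_m$ with $\|\al_i\|$ elementary in $s+i$.
By Lemma~\ref{lemUp}, these lengths have a maximum $m$, and the search takes
time elementary in $s+m$. Apply the lemma again, with a function $E$ that bounds
both the norms and the running time.
\end{proof}

\section{Machines with insertion errors}\label{secMach}

A formula can require that points persist and that new points appear, but it
cannot forbid further points from appearing. We describe a kind of machine that
has the same limitation.

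An {\em instruction} is a finite set of {\em rules} $A\Rightarrow B$, where $A$
and $B$ are spatial. A {\em machine} is a finite directed graph of states, with
an initial and a final state, in which each transition carries an instruction
and a spatial formula called its {\em guard}. We reserve a variable $\rt$.

\begin{definition}
A {\em run} consists of a chain $W_0\to\dots\to W_N$ and a path of $N$
transitions from the initial to the final state, subject to the following.
\begin{enumerate}
\item Each $W_i$ has a distinguished least point, its {\em root}, which
satisfies $\rt$. The maps preserve roots.
\item The root of $W_i$ satisfies the guard of the $i$th transition.
\item If $A\Rightarrow B$ is a rule of the $i$th transition and $x\in W_i$
satisfies $A$, then the image of $x$ satisfies $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemForm}
From a machine one can compute in polynomial time a formula that is satisfiable
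if and only if the machine has a run.
\end{lemma}

\begin{proof}
Use a fresh variable for each state, and let $\chi$ say that at most one of them
holds. Let $q_0$ and $q_f$ be the initial and final states. The formula is
\[q_0\wedge\G\Big(\rt\wedge\chi\wedge\Big(q_f\vee\bigvee
\big(q\wedge\ga\wedge\X q'\wedge
\Box\textstyle\bigwedge_{(A\Rightarrow B)\in I}(A\to\X B)\big)\Big)\Big),\]
where the disjunction ranges over transitions from $q$ to $q'$ with guard $\ga$
and instruction $I$. A run satisfies this formula once the states are marked at
the roots. Conversely, suppose that it holds at a point of a chain. Take the
orbit of this point as roots, keep only the points above them, and stop at the
first time when $q_f$ holds. There is such a time, since $\X q'$ fails at time
$N$.
\end{proof}

From now on, every instruction tacitly contains the rule $p\Rightarrow p$ for
each variable $p$ of the machine, unless it is said to {\em release} $p$. We use
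the same name for a point and its later images. A point $x$ {\em sees} a word
$a_1\dots a_l$ of variables if there are $x\leq y_1\leq\dots\leq y_l$ with each
$y_i$ satisfying $a_i$. This remains true as long as no $a_i$ is released.

Besides arbitrary runs, we will consider the {\em exact} execution of a machine.
It starts with a single node satisfying only $\rt$. Each $W_i$ is a tree and
each map is an inclusion. New leaves are added only where we say so below, and
on the existing nodes a variable is made true only where some rule requires it.

\subsection*{Counters}

A counter $c$ uses two variables $c^0,c^1$. Its {\em value}, which may be
infinite, is the supremum of the lengths of the prefixes of
$c^1c^0c^1c^0\dots$ that are seen by the root. The guards $\neg\Diamond c^1$ and
$\Diamond c^1$ test correctly whether the value is zero. Below, $e$ ranges over
$\{0,1\}$.
\begin{itemize}
\item {\em Increment} has the rules $\rt\Rightarrow\Diamond c^1$ and
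$c^e\Rightarrow\Diamond c^{1-e}$.
\item {\em Decrement} has the guard $\Diamond c^1$, releases $c^0$ and $c^1$,
and has the rules $c^e\wedge\Diamond c^{1-e}\Rightarrow c^e$.
\item A {\em move} decrements one counter and increments another in a single
transition.
\end{itemize}
In any run, an increment raises the value by at least one, a decrement lowers it
by at most one, and other instructions do not lower it. We speak of an
{\em error} when the value is larger than these bounds require.

In the exact execution, the counter is an alternating chain on a branch of its
own. An increment attaches one leaf to the last node of this chain, or to the
root if the chain is empty. A decrement removes the label from its last node.
Thus there are no errors.

\subsection*{Stored trees}

Fix an alphabet. For each letter $a$ we use an {\em old} variable $a$ and a
{\em new} variable $a'$. An {\em old copy} of a tree $u$ is a monotone map from
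$u$ to $W_i$ that sends each node with letter $a$ to a point satisfying $a$.
{\em New copies} are defined in the same way using $a'$. We also use two
{\em signals} $P,Q$ and four {\em tag variables} $\mathtt 0,\mathtt 1,\mathtt
2,\mathtt 3$. The instructions are as follows, where $v$ is a variable.
\[
\begin{array}{lll}
\text{name}&\text{releases}&\text{rules}\\\hline
\ins{select}_v&P&v\Rightarrow P\\
\ins{grow}_v&P&P\Rightarrow\Diamond(v\wedge P)\\
\ins{fill}&\text{nothing}&\top\Rightarrow Q\\
\ins{scan}_v&Q&\Diamond(v\wedge Q)\Rightarrow Q\\
\ins{meet}&P&P\wedge Q\Rightarrow P\\
\ins{erase}&\text{tag variables}&\text{none}\\
\ins{swap}&\text{old and new variables}&a'\Rightarrow a\text{ for each letter }a
\end{array}
\]
In the exact execution, $\ins{grow}_v$ attaches a leaf satisfying just $v$ and
$P$ to each {\em maximal} node satisfying $P$. The other instructions in the
table add no nodes.

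To handle a tree $u$ of arbitrary size with these few variables, number its
nodes $1,\dots,D$ and give node $i$ the {\em tag}
\[\tau_i=(\mathtt{01})^i(\mathtt{23})^{D-i}.\]
The sequence $\ins{write}(i)$ applies $\ins{grow}_v$ to the symbols $v$ of
$\tau_i$ from left to right. The sequence $\ins{read}(i)$ applies $\ins{fill}$
and then $\ins{scan}_v$ to these symbols from right to left. Let $a_i$ be the
letter of node $i$.

\begin{definition}
The sequence $\ins{Test}(u)$ begins with $\ins{erase}$ and then treats the nodes
of $u$, children before parents. For a node $i$, it executes
$\ins{select}_{a_i}$, then $\ins{read}(l)$ and $\ins{meet}$ for each child $l$
of $i$, and then $\ins{write}(i)$. It ends with $\ins{read}$ of the root of $u$,
and {\em succeeds} if the root of the current preorder then satisfies $Q$.

The sequence $\ins{Build}(u)$ begins with $\ins{erase}$ and then treats the
nodes of $u$, parents before children. For the root $i$, it executes
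$\ins{select}_\rt$, $\ins{grow}_{a'_i}$ and $\ins{write}(i)$. For a child $i$ of
$l$, it executes $\ins{select}_{a'_l}$, $\ins{read}(l)$, $\ins{meet}$,
$\ins{grow}_{a'_i}$ and $\ins{write}(i)$.
\end{definition}

We allow counter instructions to be interleaved with these sequences. They do
not affect the next proof.

\begin{lemma}\label{lemTrees}
In any run:
\begin{enumerate}
\item\label{itT1} if $u$ has an old copy when $\ins{Test}(u)$ begins, then the
test succeeds;
\item\label{itT2} when $\ins{Build}(u)$ ends, $u$ has a new copy.
\end{enumerate}
In the exact execution:
\begin{enumerate}[resume]
\item\label{itT3} $\ins{Test}(u)$ succeeds only if $u$ has an old copy;
\item\label{itT4} the nodes with new variables that $\ins{Build}(u)$ creates
form a separate tree attached to the root. It is isomorphic to $u$, or to a
downward closed part of $u$ if the sequence is interrupted.
\end{enumerate}
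\end{lemma}

\begin{proof}
Two observations follow by induction on the length of a tag. A point that
satisfies $P$ before $\ins{write}(i)$ sees $\tau_i$ afterwards. A point that
sees $\tau_i$ before $\ins{read}(i)$ satisfies $Q$ afterwards.

For item~\ref{itT1}, let $h$ be an old copy. We claim that $h(i)$ sees $\tau_i$
once $i$ has been treated. The point $h(i)$ is selected. By monotonicity and the
induction hypothesis it sees $\tau_l$ for each child $l$, so it keeps $P$ through
each $\ins{meet}$. The claim follows, and hence the root sees the tag that is
read at the end.

For item~\ref{itT2}, we construct a new copy $h$ such that $h(i)$ sees $\tau_i$.
Just before $\ins{grow}_{a'_i}$, the variable $P$ holds at the root if $i$ is the
root of $u$, and at $h(l)$ if $i$ is a child of $l$. We take as $h(i)$ a point
above this one that is provided by $\ins{grow}_{a'_i}$.

In the exact execution, each $\ins{write}(i)$ creates separate branches spelling
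$\tau_i$, attached to nodes with old or new variables. Nothing else is ever
attached to these branches. All tags have the same length and consecutive
symbols differ, so $\tau_i$ cannot be seen on a branch spelling another tag.
Consequently, $\ins{read}(i)$ leaves $Q$ true at a node outside these branches
exactly when a branch spelling $\tau_i$ is attached at or above it.

During $\ins{Test}(u)$, it follows by induction that $\tau_i$ is attached only to
nodes that are the image of $i$ under an old copy of the subtree rooted at $i$.
This gives item~\ref{itT3}. During $\ins{Build}(u)$, the tag $\tau_l$ is attached
only to the node created for $l$. When a child of $l$ is treated, this node is
therefore the unique maximal node satisfying $P$ after $\ins{meet}$. This gives
item~\ref{itT4}.
\end{proof}

\section{Simulating long descents}\label{secLow}

Fix a Turing machine $M$, an input $w$ and a number $n\geq1$, and put
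$n'=|M|+|w|+n$. Let $k=n+1$, let $u_\al$ be the trees of
Corollary~\ref{corCode}, and let $\al_0>\dots>\al_m$ be the sequence of
Lemma~\ref{lemDown}. All its entries are below $\varphi_k(0)$.

Let $\Pi$ be a deterministic counter program that starts with empty counters and
carries out the following {\em stage} for $z=1,2,\dots$.
\begin{quote}
Simulate $M$ on $w$ for $z$ steps. If it accepts, enter a state with no outgoing
transition. Otherwise, for each pair $\be<\al<\varphi_k(0)$ with
$|\al|,|\be|\leq z$, execute $\ins{Test}(u_\al)$, and if the test succeeds,
execute $\ins{Build}(u_\be)$.
\end{quote}
The program computes these sequences in its counters and issues their
instructions one at a time. It never uses $\ins{swap}$. By
Corollary~\ref{corCode} and the usual simulation of Turing machines, we can
construct $\Pi$ in elementary time so that, in the absence of errors, the sum of
its counters through stage $z$ is elementary in $n'+z$, whatever the outcomes of
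the tests.

Put $z_i=(n+i+1)^{i+1}$. There is thus a constant $c$, independent of $M$, $w$
and $n$, such that this sum is at most $\exp_c(n'+i)$ through stage $z_i$. We
write $\nu_i=\exp_c(n'+i)$.

Our machine has the counters of $\Pi$, a {\em budget} $b$, and two further
counters $d$ and $e$. To run $\Pi$ {\em on the budget} means to replace each
increment by a move from $b$ and each decrement by a move to $b$, and to abort
if an increment is requested while $b$ is zero. The machine works as follows.
\begin{enumerate}[label=(S\arabic*)]
\item Execute $\ins{Build}(u_{\al_0})$ and increment $d$ a total of $\nu_0$
times.
\item\label{S2} Execute $\ins{swap}$. If no point satisfies an old variable,
enter the final state. Otherwise, move from $d$ to $b$ until $d$ is zero, and
then increment $d$.
\item\label{S3} Test, in a single guard, that all counters of $\Pi$ are zero and
whether $b$ is zero. If some counter of $\Pi$ is not zero, there is no
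transition. Otherwise, go to \ref{S2} if $b$ is zero and to \ref{S4} if not.
\item\label{S4} Run $\Pi$ on the budget, from its initial state, until it aborts.
Move from each counter of $\Pi$ to $b$ until that counter is zero. Decrement
$b$, double $d$, and go to \ref{S3}.
\end{enumerate}
To double $d$, the machine repeatedly decrements $d$ and increments $e$ twice
until $d$ is zero, and then moves from $e$ to $d$ until $e$ is zero. In any run,
this at least doubles the value of $d$. A {\em phase} begins at each visit to
\ref{S2}, and a {\em round} is an execution of \ref{S4}.

\begin{lemma}\label{lemRound}
Suppose that a phase of a run begins with $d\geq\nu\geq1$ and does not enter the
final state. Then it contains a round that begins with $b=\nu$ and has no errors
on $b$ or on the counters of $\Pi$. The next phase begins with $d\geq2^\nu$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of $b$ and the counters of $\Pi$, and let
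$\sigma_0,\dots,\sigma_R$ be its values at the visits to \ref{S3} in this phase.
We have $\sigma_0\geq\nu$. Since the run reaches the final state, the phase
ends, and so $\sigma_R=0$.

In each round, only the single decrement of $b$ can lower $\sigma$, and it does
so by at most one. Hence all these values are finite and
$\sigma_{l+1}\geq\sigma_l-1$, with strict inequality if one of the counters in
question has an error between the two visits. The last $l$ with
$\sigma_l\geq\nu$ therefore satisfies $\sigma_l=\nu$ and $\sigma_{l+1}=\nu-1$,
and gives the required round. Finally, $R\geq\nu$, so $d$ is doubled at least
$\nu$ times.
\end{proof}

\begin{lemma}\label{lemSound}
If $M$ accepts $w$ within $H_\La(n)$ steps, then the machine has no run.
\end{lemma}

\begin{proof}
Suppose that there is a run, and number its phases from zero. We show by
induction on $i\leq m$ that phase $i$ exists, that it begins with $d\geq\nu_i$,
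and that $u_{\al_i}$ has an old copy after its $\ins{swap}$. For $i=0$, this
follows from Lemma~\ref{lemTrees}(\ref{itT2}).

Assume it for $i$. Then the phase does not enter the final state. No instruction
other than $\ins{swap}$ releases an old or a new variable, so copies persist
throughout the phase, even through rounds with errors. Consider the round given
by Lemma~\ref{lemRound} for $\nu=\nu_i$. In this round, $\Pi$ behaves correctly
and does not abort before the end of stage $z_i$.

If $i<m$, then $|\al_i|,|\al_{i+1}|\leq z_i$, so this stage treats the pair
$\al_{i+1}<\al_i$. By Lemma~\ref{lemTrees}, the test succeeds and
$u_{\al_{i+1}}$ acquires a new copy. The next $\ins{swap}$ makes it an old copy.
Moreover, the next phase begins with $d\geq2^{\nu_i}\geq\nu_{i+1}$, by
\eqref{eqExp}. This completes the induction.

For $i=m$, we have $z_m\geq n+m\geq H_\La(n)$. So in the round just considered,
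$\Pi$ discovers that $M$ accepts and enters a state with no outgoing transition.
This is impossible in a run.
\end{proof}

\begin{lemma}\label{lemComplete}
If $M$ does not accept $w$, then the exact execution is a run.
\end{lemma}

\begin{proof}
In the exact execution there are no errors and $\Pi$ never blocks. Each round
ends, because the counters of $\Pi$ record the stage and must eventually exhaust
the budget. Each round lowers $b$ by one, so each phase ends. It remains to see
that there are only finitely many phases.

By Lemma~\ref{lemTrees}(\ref{itT4}), the nodes with old variables in phase $i$
form a disjoint union of trees. Each is part of some $u_\be$ for which
$\ins{Build}(u_\be)$ was started since the preceding $\ins{swap}$, or since the
beginning if $i=0$. If the phase does not enter the final state, there is such a
$\be$; let $\ga_i$ be the largest.

Suppose that $\ins{Test}(u_\al)$ succeeds in phase $i$. By
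Lemma~\ref{lemTrees}(\ref{itT3}), $u_\al$ has an old copy. As $u_\al$ has a
least node, this copy lies within one of the trees above. So there is a
homomorphism from $u_\al$ to some $u_\be$ with $\be\leq\ga_i$, and
Corollary~\ref{corCode} gives $\al\leq\ga_i$. It follows that phase $i$ builds
only codes of ordinals below $\ga_i$. Thus $\ga_{i+1}<\ga_i$ whenever $\ga_{i+1}$
is defined, and the final state is reached.
\end{proof}

Combining Lemmas~\ref{lemForm}, \ref{lemSound} and \ref{lemComplete}, we obtain
the lower bound.

\begin{theorem}\label{theoLow}
Given $M$, $w$ and $n\geq1$, one can compute in time elementary in $|M|+|w|+n$ a
formula $\phi(M,w,n)$ such that:
\begin{enumerate}
\item if $M$ does not accept $w$, then $\phi(M,w,n)$ is satisfiable;
\item if $M$ accepts $w$ within $H_\La(n)$ steps, then $\phi(M,w,n)$ is not
satisfiable.
\end{enumerate}
\end{theorem}

\section{The complexity of finite iterations}\label{secMain}

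We define the complexity class as in~\cite{Schmitz}. Since $\La=\om^\La$, the
Hardy function can play the role of the fast-growing function.

\begin{definition}
Let $\mathcal F_{<\La}$ be the class of functions computable in time
$O(H_\al(n))$ for some $\al<\La$. The class $\mathbf F_\La$ consists of the
problems decidable in time $H_\La(p(n))$ for some $p\in\mathcal F_{<\La}$.
Completeness refers to many-one reductions in $\mathcal F_{<\La}$.
\end{definition}

The class $\mathcal F_{<\La}$ contains the elementary functions. It is closed
under composition, by Theorem~\ref{theoFW} and the identity
$H_{\al+\al}=H_\al\circ H_\al$ for additively indecomposable $\al$. Our main
result now follows.

\begin{theorem}\label{theoMain}
Satisfiability and validity for dynamic topological logic with finite iterations
are complete for $\mathbf F_{\varphi_\om(0)}$.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{theoUp}. For hardness, let $L$ be decided in time
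$H_\La(p(n))$ with $p\in\mathcal F_{<\La}$, where we may assume that $p\geq1$.
Let $M$ decide the complement of $L$ within this time. By
Theorem~\ref{theoLow}, $w\in L$ if and only if $\phi(M,w,p(|w|))$ is
satisfiable. This reduction lies in $\mathcal F_{<\La}$. The claim for validity
follows because $\mathbf F_\La$ is closed under complements.
\end{proof}

The proof shows that the choice of $\mathcal F_{<\La}$ matters little. The
theorem remains true if this class is replaced, in both of its roles, by the
elementary or the primitive recursive functions.

\begin{corollary}
If an algorithm decides satisfiability for dynamic topological logic with finite
iterations, then Peano arithmetic does not prove that it halts on all inputs.
\end{corollary}

\begin{proof}
Let $A$ be such an algorithm. Define a machine $M^*$ that reads its input $w$ as
a padded code of a machine $M_w$, and accepts if and only if $A$ declares
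$\phi(M_w,w,|w|)$ satisfiable. Let $w$ code $M^*$ itself. If $M^*$ did not accept
$w$, then the formula would be satisfiable and $M^*$ would accept after all. So
it accepts and the formula is satisfiable. By Theorem~\ref{theoLow}, it takes
more than $H_\La(|w|)$ steps. This happens for arbitrarily long $w$.

If $A$ were provably total, then so would be the running time of $M^*$. Every
provably total computable function of Peano arithmetic is eventually bounded by
some $H_\al$ with $\al<\varepsilon_0$~\cite{BCW,SW}. By Theorem~\ref{theoFW}, it
is then eventually bounded by $H_\La$, a contradiction.
\end{proof}

\section*{Concluding remarks}

We have located dynamic topological logic with finite iterations at level
$\varphi_\om(0)$ of the fast-growing complexity hierarchy. The lower bound uses
little of the language, since its formulas contain a single occurrence of $\G$,
outside all spatial operators. It also uses little of the semantics. Exact runs
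consist of finite trees and inclusions, while Lemma~\ref{lemSound} applies to
arbitrary preorders. Reading $\Diamond A$ as $A\vee\Diamond A$, the lower bound
therefore also holds when the same temporal operators are combined with
expanding domains of transitive frames, or of finite strict partial orders. We
have not treated upper bounds for these variants, nor the expanding products
of~\cite{GKWZ} in which time branches or the next operator is absent.

The simulation needs only an elementary reflecting code for ordinals and
routines for testing and building stored structures. The fundamental sequences
of~\cite{FW} are available up to the Bachmann-Howard ordinal. It would be
interesting to see whether the same method gives complete problems for larger
ordinals, beginning with systems whose decidability needs infimum-preserving
embeddings of trees.

\begin{thebibliography}{99}

\bibitem{ADN} S.~Artemov, J.~Davoren and A.~Nerode.
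Modal logics and topological semantics for hybrid systems.
Technical Report MSI 97-05, Cornell University, 1997.

\bibitem{Buch} W.~Buchholz.
A survey on ordinal notations around the Bachmann-Howard ordinal.
In {\em Feferman on Foundations}. Springer, 2017.

\bibitem{BCW} W.~Buchholz, A.~Cichon and A.~Weiermann.
A uniform approach to fundamental sequences and hierarchies.
{\em Math. Log. Quart.}, 40:273--286, 1994.

\bibitem{CS} P.~Chambart and Ph.~Schnoebelen.
The ordinal recursive complexity of lossy channel systems.
In {\em Proc. LICS}, 2008.

\bibitem{CP} A.~D.~Chopra and F.~Pakhomov.
Well-quasi-orders on finite trees and transfinite sequences.
arXiv:2602.09830, 2026.

\bibitem{FW} D.~Fern\'andez-Duque and A.~Weiermann.
Fundamental sequences and fast-growing hierarchies for the Bachmann-Howard
ordinal. {\em Ann. Pure Appl. Logic}, 175, 2024.

\bibitem{FrW} H.~Friedman and A.~Weiermann.
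Some independence results related to finite trees.
{\em Philos. Trans. Roy. Soc. A}, 381, 2023.

\bibitem{GKWZ} D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev.
Non-primitive recursive decidability of products of modal logics with expanding
domains. {\em Ann. Pure Appl. Logic}, 142:245--268, 2006.

\bibitem{HSS} C.~Haase, S.~Schmitz and Ph.~Schnoebelen.
The power of priority channel systems.
{\em Log. Methods Comput. Sci.}, 10(4), 2014.

\bibitem{KKWZ} B.~Konev, R.~Kontchakov, F.~Wolter and M.~Zakharyaschev.
Dynamic topological logics over spaces with continuous functions.
In {\em Advances in Modal Logic}, volume 6, 2006.

\bibitem{KM} P.~Kremer and G.~Mints.
Dynamic topological logic.
{\em Ann. Pure Appl. Logic}, 131:133--158, 2005.

\bibitem{MM} A.~Marcone and A.~Montalb\'an.
On Fra\"iss\'e's conjecture for linear orders of finite Hausdorff rank.
{\em Ann. Pure Appl. Logic}, 160:355--367, 2009.

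\bibitem{Mayr} R.~Mayr.
Undecidable problems in unreliable computations.
{\em Theoret. Comput. Sci.}, 297:337--354, 2003.

\bibitem{Schmitz} S.~Schmitz.
Complexity hierarchies beyond Elementary.
{\em ACM Trans. Comput. Theory}, 8(1), 2016.

\bibitem{SS} S.~Schmitz and Ph.~Schnoebelen.
Multiply-recursive upper bounds with Higman's lemma.
In {\em Proc. ICALP}, 2011.

\bibitem{Sch} Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In {\em Proc. MFCS}, 2010.

\bibitem{SW} H.~Schwichtenberg and S.~S.~Wainer.
{\em Proofs and Computations}. Cambridge University Press, 2012.

\bibitem{Smirnov} I.~Smirnov.
Maximal order type and width of the h-preorder on finite labeled trees.
arXiv:2610.12513, 2026.

\bibitem{W94} A.~Weiermann.
Complexity bounds for some finite forms of Kruskal's theorem.
{\em J. Symbolic Comput.}, 18:463--488, 1994.

\end{thebibliography}

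\end{document}
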